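\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\del}{\backslash}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sort}{sort}

\title[Bonin's characterization of positroids]{An elementary proof of
  Bonin's characterization of positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{positroid, base-sortable matroid, Pl\"ucker relation}


\begin{document}

\begin{abstract}
  Bonin characterized the positroid orders of a loopless matroid in
  terms of its connected flats and the contractions by those flats.
  His proof relies on the theorems of Postnikov and Oh on Grassmann
  necklaces.  We give a short proof that starts from the definition of
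  a positroid and uses only basic matroid theory and the three-term
  Pl\"ucker relation.  The required matrix is built one entry at a
  time, with each entry chosen by looking at one determinant.  The
  argument also proves Oh's theorem, the theorem of Lam and Postnikov
  on base-sortable matroids, and the realizability of positively
  oriented matroids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A linear order on the ground set of a rank-$r$ matroid $M$ is a
\emph{positroid order} if $M$ is represented by a real matrix with $r$
rows whose columns, taken in that order, make every $r$ by $r$ minor
nonnegative.  A matroid that has such an order is a \emph{positroid}.
These matroids arose in the work of Blum \cite{blum} on sorting bases
and in that of Postnikov \cite{post} on total positivity.

Ardila, Rinc\'on, and Williams \cite{ARW} described positroid orders
in two stages, one for connected matroids and one for direct sums.
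Bonin \cite[Theorem 3.2]{bonin} found the following criterion, which
needs no connectivity assumption on $M$, and applied it to amalgams
and excluded minors.

\begin{quote}
  \emph{The positroid orders for a loopless matroid $M$ are the linear
    orders in which, whenever $F$ is a connected flat, every connected
    component of $M/F$ lies in a cyclic interval that avoids $F$.}
\end{quote}

\noindent
His theorem also restates this criterion using direct sums, and it
includes the result of Lam and Postnikov \cite{LamPost} that positroid
orders coincide with base-sorting orders.  We prove all of this in
Theorem \ref{thm:char}.

The proof in \cite{bonin} passes between matrices and matroids by
citing two substantial results: Postnikov's theorem \cite{post} that
each Grassmann necklace comes from a positroid, and Oh's theorem
\cite{oh} that the bases of a positroid are the common bases of the
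nested matroids given by its necklace.  These are proved using planar
networks; Lam \cite{lam} gives a streamlined account.  One could
instead start from the four-element criterion of \L ukowski, Parisi,
and Williams \cite[Theorem 3.9]{LPW}, or from the circuit-cocircuit
criterion of da Silva and of Ardila, Rinc\'on, and Williams
\cite[Theorems 5.1 and 5.2]{ARW2}.  However, the proofs of those
criteria use the description of positroid polytopes in \cite{ARW},
which again depends on the theorems of Postnikov and Oh.  Speyer and
Williams \cite{SW} approach realizability by tropicalizing a network
parametrization of the totally positive Grassmannian.

Our proof is simpler in two respects.  First, it assumes no result
about positroids, and it involves no necklaces, networks, polytopes,
or tropical geometry.  The matrix comes from one deletion-contraction
argument, Lemma \ref{lem:extend}.  Second, the longest step in
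\cite{bonin}, a parity argument that leads from sorting to direct
sums, is replaced by sorting two bases that differ in just two
elements each.

Several of the ideas that we use have earlier sources.  Deducing the
signs of all minors from those of a few, by three-term identities,
goes back to Fekete \cite{fekete}.  Tests that use one minor for each
matrix entry were given by Gasca and Pe\~na \cite{GP} for total
positivity and by Launois and Lenagan \cite{LL} for totally
nonnegative cells, and Boretsky \cite{boretsky} recovers the Pl\"ucker
coordinates of a nonnegative flag from certain extremal ones.  The
last two papers are the closest to Lemma \ref{lem:extend} in method.
They build on a known classification of the cells, whereas the lemma
starts from an abstract matroid.  The sources of the short
combinatorial steps are given after the proof of Theorem
\ref{thm:char}.

Section \ref{sec:background} collects the standard facts that we need.
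We construct representations in Section \ref{sec:extend} and prove the
characterization in Section \ref{sec:char}.  For matroid terminology,
see Oxley \cite{oxley}.

\section{Background}\label{sec:background}

Throughout, $M$ is a matroid of rank $r$ on a linearly ordered set
$E$, and subsets of $E$ carry the induced order.  We take $E$ to be a
set of integers with the usual order, so that each subset has a sum.
For distinct elements $a$ and $b$ outside a set $S$, we write $Sa$ for
$S\cup\{a\}$ and $Sab$ for $S\cup\{a,b\}$.

\subsection{Cyclic intervals and sorting}

A subset $U$ of $E$ is a \emph{cyclic interval} if $U$ or $E-U$ is an
interval (possibly empty).  These are the arcs that result from
placing $E$, in order, around a circle.  If
$\emptyset\ne F\subsetneq E$, then the maximal cyclic intervals that
avoid $F$ partition $E-F$; we call them the \emph{gaps} of $F$.

For bases $B$ and $B'$, write their multiset union as
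$x_1\leq x_2\leq\cdots\leq x_{2r}$ and set
$$\sort(B,B')=\bigl\{\{x_1,x_3,\ldots,x_{2r-1}\},\,
\{x_2,x_4,\ldots,x_{2r}\}\bigr\}.$$ An element of $B\cap B'$ fills two
adjacent positions, so it belongs to both of these sets, and both sets
have size $r$.  The order is a \emph{base-sorting order} if both sets
are bases for every choice of $B$ and $B'$.

\subsection{Basis exchange and connectivity}

We use the \emph{symmetric exchange property} \cite{brualdi}: if $B$
and $B'$ are bases and $b\in B-B'$, then there is a $c\in B'-B$ for
which $(B-b)\cup c$ and $(B'-c)\cup b$ are both bases.

Two distinct elements are in the same connected component of a matroid
exactly when some circuit contains both.  A flat $F$ is
\emph{connected} if $M|F$ is.

\begin{lemma}\label{lem:conn}
  Let $N$ be a matroid.
  \begin{itemize}
  \item[\emph{(1)}] If $x$ and $x'$ are distinct elements of one
    component of $N$, then there is a set $T$ for which $Tx$ and $Tx'$
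    are bases of $N$.
  \item[\emph{(2)}] If $N$ is loopless, then the closure of any
    circuit $C$ is a connected flat.
  \end{itemize}
\end{lemma}

\begin{proof}
  For part (1), take a circuit $C$ that contains $x$ and $x'$, and
  extend $C-x'$ to a basis $Tx$.  The only circuit in $Txx'$ is $C$,
  so $Tx'$ is also a basis.  For part (2), each element of $\cl(C)-C$,
  not being a loop, is in a circuit that meets $C$.
\end{proof}

\subsection{Determinants}

Let $A$ be a real matrix with $r$ rows and with columns indexed, in
order, by $E$.  For an $r$-subset $X$ of $E$, let $\Delta(X)$ be the
determinant of the submatrix with columns $X$; the empty determinant
is $1$.  For each $(r-2)$-subset $S$ of $E$ and all $a<b<c<d$ in
$E-S$, we have the classical \emph{three-term Pl\"ucker relation}
\begin{equation}\label{eq:plucker}
  \Delta(Sac)\,\Delta(Sbd)=
  \Delta(Sab)\,\Delta(Scd)+\Delta(Sad)\,\Delta(Sbc).
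\end{equation}

Call an $r$-set $X$ \emph{correct} if either $X$ is a basis of $M$ and
$\Delta(X)>0$, or $X$ is not a basis of $M$ and $\Delta(X)=0$.  If all
$r$-subsets of $E$ are correct, then $A$ is a \emph{nonnegative
  representation} of $M$.  Thus, the order on $E$ is a positroid order
precisely when $M$ has a nonnegative representation.

\section{Extending nonnegative representations}\label{sec:extend}

The next definition records what Equation (\ref{eq:plucker}) says
about bases when no minor is negative.  Loops are allowed in this
section.

\begin{dfn}
  The ordered matroid $M$ has the \emph{three-term property} if, for
  each $(r-2)$-subset $S$ of $E$ and all $a<b<c<d$ in $E-S$, the pair
  $\{Sac,Sbd\}$ is a pair of bases if and only if at least one of
  $\{Sab,Scd\}$ and $\{Sad,Sbc\}$ is a pair of bases.
\end{dfn}

The condition is vacuous if $r<2$.  It passes to $M/e$ when $e$ is not
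a loop (use the sets $S$ that contain $e$), and to $M\del e$ when $e$
is not a coloop (use the sets that avoid $e$).  Deletion and
contraction agree for loops and coloops, so it passes to all minors.

\begin{lemma}\label{lem:extend}
  Let $M$ have the three-term property, and suppose that the greatest
  element $f$ of $E$ is not a coloop.  Then any nonnegative
  representation $A$ of $M\del f$ can be extended, by appending a
  column, to a nonnegative representation of $M$.
\end{lemma}

\begin{proof}
  We use induction on $|E|$.  The case $r=0$ is trivial, so let $r>0$.
  Since $f$ is not a coloop, the least element $e$ of $E$ is not $f$.
  If $e$ is a loop, then remove its column, which is zero, apply the
  induction hypothesis to $M\del e$, and restore that column.

  Now let $e$ be a nonloop.  Multiplying on the left by a matrix with
  positive determinant is reversible and preserves the signs of all
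  maximal minors, so we may assume that column $e$ of $A$ is the first
  unit vector.  (When $r=1$, its one entry is positive.)  Removing the
  first row and column of $A$ leaves a nonnegative representation $A'$
  of $(M/e)\del f$.  As $f$ is not a coloop of $M/e$, by induction
  some column $w$ extends $A'$ to a nonnegative representation of
  $M/e$.  Extend $A$ as follows, with $x$ still to be chosen:
  $$A=\begin{pmatrix} 1&u\\ 0&A'\end{pmatrix}
  \qquad\longrightarrow\qquad
  \begin{pmatrix} 1&u&x\\ 0&A'&w\end{pmatrix}.$$
  Whatever $x$ is, \emph{every $r$-set that contains $e$ or avoids $f$
    is correct.}

  Among the bases of $M\del f$ that contain $e$, let $Je$ have the
  largest sum.  The determinant $\Delta(Jf)$ is an affine function of
  $x$ with slope $\pm\Delta(Je)\ne0$.  Choose $x$ so that $Jf$ is
  correct.

  We show that all $r$-sets are now correct.  If not, take an
  incorrect set with the largest sum.  It has the form $If$, where
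  $e\notin I$ and $I\ne J$.  Also, $I$ is independent, since otherwise
  $If$ would be a nonbasis and, as $A$ represents $M\del f$, we would
  have $\Delta(If)=0$.  We claim that there are elements $b\in I$ and
  $c\in E-Ief$ for which, with $S=I-b$,
  \begin{equation}\label{eq:choice}
    Sec \text{ is a basis, and if $Ie$ is a basis, then } b<c.
  \end{equation}
  If $Ie$ is a basis, then take any $b\in I-J$.  Symmetric exchange
  gives a $c\in J-I$ for which $Sec$ and $(Je-c)\cup b$ are bases, and
  $b<c$ by the choice of $J$.  If $Ie$ is not a basis, then extend $I$
  to a basis $Ic$ of $M\del f$.  The only circuit in $Ice$ lies in
  $Ie$, and it contains some $b\in I$ because $e$ is not a loop.  Then
  $Sec$ is a basis.  This proves the claim.  Note that $\Delta(Sec)>0$
  and $If=Sbf$.

  Suppose that $b<c$.  Equation (\ref{eq:plucker}) for $e<b<c<f$ reads
  $$\Delta(Sec)\,\Delta(Sbf)=
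  \Delta(Seb)\,\Delta(Scf)+\Delta(Sef)\,\Delta(Sbc).$$ All four sets
  on the right are correct: $Scf$ has a larger sum than $Sbf$, and
  each of the others contains $e$ or avoids $f$.  Hence
  $\Delta(Sbf)\geq0$, and the inequality is strict exactly when
  $\{Seb,Scf\}$ or $\{Sef,Sbc\}$ is a pair of bases.  Since $Sec$ is a
  basis, the three-term property says that this happens exactly when
  $Sbf$ is a basis.  So $Sbf$ is correct, which is a contradiction.

  Suppose instead that $c<b$.  By (\ref{eq:choice}), the set $Seb=Ie$
  is not a basis, so Equation (\ref{eq:plucker}) for $e<c<b<f$ gives
  $$0=\Delta(Sec)\,\Delta(Sbf)+\Delta(Sef)\,\Delta(Sbc),$$
  and the three-term property shows that neither $\{Sec,Sbf\}$ nor
  $\{Sef,Sbc\}$ is a pair of bases.  From the first pair, $Sbf$ is not
  a basis.  The sets in the second pair are correct, so the last
  product above is zero, and therefore $\Delta(Sbf)=0$.  Again $Sbf$
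  is correct, and this contradiction completes the proof.
\end{proof}

\begin{thm}\label{thm:realize}
  An ordered matroid has a nonnegative representation if and only if
  it has the three-term property.
\end{thm}

\begin{proof}
  In a nonnegative representation, each product in Equation
  (\ref{eq:plucker}) is positive if its two sets are bases and is zero
  otherwise.  The three-term property follows.  For the converse, we
  use induction on $|E|$, the empty case being trivial.  Let $f$ be
  the greatest element and let $A$ be a nonnegative representation of
  $M\del f$.  If $f$ is a coloop, then
  $\left(\begin{smallmatrix}A&0\\0&1\end{smallmatrix}\right)$ is a
  nonnegative representation of $M$.  Otherwise Lemma \ref{lem:extend}
  applies.
\end{proof}

\begin{example}
  Let $M$ be the rank-$3$ whirl on $\{1,2,\ldots,6\}$ whose nonbases
  are $126$, $234$, and $456$.  In the matrix
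  $$\begin{pmatrix}
    1&0&0&0&1&x\\
    0&1&0&-1&-2&-1\\
    0&0&1&1&1&0
  \end{pmatrix},$$
  the first five columns are a nonnegative representation of
  $M\del 6$, and removing the first row and column leaves one of
  $M/1$.  Here $J=\{4,5\}$ and $\Delta(456)=x-1$, so the proof of
  Lemma \ref{lem:extend} selects $x=1$.  The other minors that involve
  $x$ are $\Delta(356)=2x-1$ and
  $\Delta(236)=\Delta(246)=\Delta(256)=\Delta(346)=x$, and these are
  then positive, as required.  \hfill$\circ$
\end{example}

\section{The characterization of positroids and positroid
  orders}\label{sec:char}

The following definition is from \cite{bonin}.

\begin{dfn}
  Let $M$ be loopless.  The order on $E$ has the \emph{cyclic interval
    property} if, whenever $F$ is a proper connected flat with
  $|F|\geq2$ and $K$ is a connected component of $M/F$ with
  $|K|\geq2$, some cyclic interval contains $K$ and avoids $F$.
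\end{dfn}

Bonin's theorem is the equivalence of statements (1)--(4) below.  We
list (5) and (6) because the proof passes through them.

\begin{thm}\label{thm:char}
  For a loopless matroid $M$ of rank $r$ on a linearly ordered set
  $E$, these conditions are equivalent:
  \begin{itemize}
  \item[\emph{(1)}] the order is a positroid order for $M$;
  \item[\emph{(2)}] the order is a base-sorting order for $M$;
  \item[\emph{(3)}] for each connected flat $F$ with
    $2\leq|F|\leq|E|-2$, the gaps $U_1,U_2,\ldots,U_h$ of $F$ satisfy
    \begin{equation}\label{eq:dirsum}
      M/F=(M/F|U_1)\oplus(M/F|U_2)\oplus\cdots\oplus(M/F|U_h);
    \end{equation}
  \item[\emph{(4)}] the order has the cyclic interval property;
  \item[\emph{(5)}] $M$ has the three-term property;
  \item[\emph{(6)}] every $r$-subset $D$ of $E$ that satisfies
    $|D\cap U|\leq r(U)$ for all cyclic intervals $U$ is a basis.
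  \end{itemize}
\end{thm}

\begin{proof}
  By Theorem \ref{thm:realize}, statements (1) and (5) are equivalent.
  We prove the implications
  $(2)\Rightarrow(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(6)
  \Rightarrow(2)$.

  Suppose that (2) holds.  Take an $(r-2)$-set $S$ and $a<b<c<d$ in
  $E-S$.  We have
  $$\sort(Sab,Scd)=\sort(Sad,Sbc)=\{Sac,Sbd\},$$
  so if $\{Sab,Scd\}$ or $\{Sad,Sbc\}$ is a pair of bases, then so is
  $\{Sac,Sbd\}$.  The converse holds in any matroid, by symmetric
  exchange applied to the element $c$ of $Sac-Sbd$.  This gives (5).

  Suppose that (5) holds and (4) fails.  Then, for some connected flat
  $F$, one component of $M/F$ has elements $y$ and $y'$ in different
  gaps of $F$.  Pick $x,x'\in F$, one from each of the two arcs
  between $y$ and $y'$.  If these four elements are, in order,
  $a<b<c<d$, then $\{x,x'\}$ is $\{a,c\}$ or $\{b,d\}$.  Lemma
  \ref{lem:conn} gives bases $Tx$ and $Tx'$ of $M|F$ and bases $T'y$
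  and $T'y'$ of $M/F$.  Set $S=T\cup T'$.  Each of $Sab$ and $Scd$ is
  the union of a basis of $M|F$ and a basis of $M/F$, and so is a
  basis of $M$.  By (5), the set $Sxx'$ is a basis.  That is
  impossible, since it contains $r(F)+1$ elements of $F$.  So (5)
  implies (4).

  Suppose that (4) holds, and let $F$ be as in (3).  Each component of
  $M/F$, whether or not it is a singleton, lies in one gap of $F$.
  Each gap is therefore a union of components of $M/F$, which gives
  (3).

  Suppose that (3) holds, and that an $r$-set $D$ satisfies the
  inequalities in (6) but contains a circuit $C$.  By Lemma
  \ref{lem:conn}, the flat $F=\cl(C)$ is connected.  Also, $|F|\geq2$
  and $r(F)=|C|-1<r$.  Equation (\ref{eq:dirsum}) holds for $F$,
  trivially if $|E-F|=1$ and by (3) otherwise.  For each gap $U_j$,
  the inequality for the cyclic interval $E-U_j$, followed by Equation
  (\ref{eq:dirsum}), gives
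  $$|D\cap U_j|\geq r-r(E-U_j)
  =r(M/F)-r_{M/F}\bigl(E-(F\cup U_j)\bigr)=r_{M/F}(U_j).$$ Summing
  over $j$ yields $|D-F|\geq r(M/F)=r-r(F)$.  Thus
  $|D\cap F|\leq r(F)<|C|$, contrary to $C\subseteq D\cap F$.  So (6)
  holds.

  Finally, suppose that (6) holds.  Let $B$ and $B'$ be bases, let
  $D\in\sort(B,B')$, and let $U$ be a cyclic interval.  In the sorted
  list of the multiset union of $B$ and $B'$, the terms in $U$ fill
  cyclically consecutive positions, and there are at most $2r(U)$ of
  them.  The list has even length, so odd and even positions alternate
  all the way around.  Hence $|D\cap U|\leq r(U)$.  By (6), the set
  $D$ is a basis, which gives (2).
\end{proof}

The step from (5) to (4) follows the proof of \cite[Lemma 3.11]{LPW};
see also \cite[Theorem 3.5]{bonin}, which relates the same
four-element obstruction to a conjecture of Blum.  The count that
leads from (3) to (6) is the one that ends Bonin's proof, with ranks
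in place of Gale bases.  The step from (6) to (2) is the usual
argument that bounds on intervals survive sorting, as in Lam and
Postnikov \cite{LamPostI}.

The equivalence of (1) and (2) is the theorem of Lam and Postnikov
\cite[Corollary 9.4]{LamPost}, and the implication from (1) to (6) is
Oh's theorem \cite{oh}, stated in terms of ranks.  Both follow for
matroids with loops as well, since deleting the loops affects none of
(1), (2), and (6).

We end with da Silva's conjecture, which was first proved by Ardila,
Rinc\'on, and Williams \cite{ARW2}.

\begin{cor}
  If the chirotope $\chi$ of an oriented matroid on $E$ is nonnegative
  on all increasing $r$-tuples, then the oriented matroid is
  realizable over $\mathbb{R}$.
\end{cor}

\begin{proof}
  View $\chi$ as a function on $r$-sets, each listed in increasing
  order.  By the three-term axiom for chirotopes \cite[Theorem
  3.6.2]{OM}, for $S$ and $a<b<c<d$ as in Equation (\ref{eq:plucker}),
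  the numbers
  $$\chi(Sac)\chi(Sbd),\qquad -\chi(Sab)\chi(Scd),\qquad
  -\chi(Sad)\chi(Sbc)$$ either are all zero or include both $1$ and
  $-1$.  Since $\chi\geq0$, the underlying matroid has the three-term
  property.  Theorem \ref{thm:realize} now gives a real matrix whose
  maximal minors have the signs that $\chi$ prescribes.
\end{proof}

\end{document}
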